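\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Sys}{\mathfrak S}
\newcommand{\cc}{\mathfrak C}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

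\title[A Universal Steady Flow]{A Universal Steady Flow for Blow-up Suppression\\ in Quasilinear Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a single smooth, steady, incompressible flow on $\T^d$, $d\ge3$, suppresses blow-up in every quasilinear reaction--cross-diffusion system and for every smooth initial datum. The flow is run at a large amplitude, taken from a fixed set of upper density one. Besides parabolicity, we assume only that the spatially homogeneous solutions starting near the mean of the datum stay in a compact set of admissible states. No maximum principle, entropy, growth condition or smallness is needed. The parabolic-parabolic Patlak--Keller--Segel system is a special case.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the family of parabolic systems
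\begin{equation}\label{sys}
\pa_tU+Au\cdot\na U=\na\cdot\big(a(U)\na U\big)+f(U,\ol U),\qquad U(0)=U_0,
\end{equation}
on $\T^d=(\R/2\pi\mathbb Z)^d$. The unknown $U$ has $m$ components, and $\ol U$ is its spatial mean. The diffusion term stands for $\sum_{i,k}\pa_i(a^{ik}(U)\pa_kU)$, with $m\times m$ matrices $a^{ik}$. The prescribed field $u(x)$ is divergence-free, and $A>0$ is its amplitude. The guiding example is the parabolic-parabolic Patlak--Keller--Segel (PKS) system
\begin{equation}\label{PKS}
\pa_tn+Au\cdot\na n+\na\cdot(n\na\cc)=\Delta n,\qquad
\pa_t\cc+Au\cdot\na\cc=\Delta\cc+n-\ol n ,
\end{equation}
for which $U=(n,\cc)$ and $a^{ik}=\delta_{ik}\kappa$ with $\kappa=\left(\begin{smallmatrix}1&-n\\0&1\end{smallmatrix}\right)$.

Without a flow, such systems are locally well posed \cite{Amann93} but need not be globally regular. Winkler \cite{Winkler} proved blow-up at every mass for the fully parabolic Keller--Segel model in three and higher dimensions. Even uniformly parabolic systems with smooth coefficients can become singular from smooth data; see Star\'a and John \cite{SJ} and Mooney \cite{Mooney}.

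Kiselev and Xu \cite{KX} showed that the relaxation enhancing flows of \cite{CKRZ} prevent blow-up in the parabolic-elliptic PKS equation. Bedrossian and He \cite{BH} treated shear flows. Iyer, Xu and Zlato\v s \cite{IXZ} extended the mechanism to a class of semilinear equations whose nonlinearity is controlled by the $L^2$ energy estimate. Suppression by advection is conjectured to hold for more general nonlinear equations, as recorded by Hu, Kiselev and Yao \cite{HKY}.

The difficulty changes when the coupling lies in the principal part, because the flow then amplifies the gradients that drive the singularity. For \eqref{PKS}, the first results required a small initial chemical gradient \cite{He18,ZZZ}. Couette flows on unbounded domains are studied in \cite{DSW,CCWZ}. The closest work is that of He \cite{HeI}. For each smooth datum on $\T^3$, he constructs a time-dependent flow, made of shears that alternate in direction, for which \eqref{PKS} is globally regular; see also \cite{HeII}. These arguments use the particular structure of \eqref{PKS}. In another direction, white-in-time transport noise delays or prevents blow-up in several semilinear equations \cite{FL,FGL,AKT}. There the It\^o correction supplies an eddy diffusivity from the outset. A steady flow produces no such term.

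We show that suppression is a general property of the systems \eqref{sys}, and that one steady flow serves for all of them. The hypotheses are the following.
\begin{itemize}
\item[\textbf{(H1)}] The set $O\subset\R^m$ is open and convex, $a$ is smooth on $O$, and $f$ is smooth on $O\times O$. For each $V\in O$ there is a symmetric positive definite matrix $S$ with
\[
\sum_{i,k=1}^dSa^{ik}(V)\zeta_k\cdot\zeta_i>0\qquad\text{for all }0\ne\zeta\in(\R^m)^d .
\]
\item[\textbf{(H2)}] $U_0\in C^\infty(\T^d;O)$, $T\in(0,\infty]$, and $K\subset O$ is a compact convex set containing the range of $U_0$. Every solution of
\begin{equation}\label{ode}
\dot V=f(V,V)
\end{equation}
that starts sufficiently close to $\ol U_0$ stays in $K$ for $0\le t<T$.
\end{itemize}
With $S=\Id$, (H1) is the usual Legendre condition. If $a^{ik}=\delta_{ik}\kappa$, then by Lyapunov's theorem it says that the eigenvalues of $\kappa$ have positive real parts.

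Let $\mathscr L$ be the closure in $C^\infty(\T^d;\R^d)$ of the set of fields $\Phi_*\beta$, where $\beta\in\R^d$ is constant and $\Phi$ is a volume-preserving diffeomorphism. All fields in $\mathscr L$ are divergence-free.

\begin{theorem}\label{thm:main}
Let $d\ge3$. There exist a divergence-free field $u\in C^\infty(\T^d;\R^d)$ and numbers $A_\ell\ge\ell$, $\ell\in\mathbb N$, with the following property. For every $m$, every system satisfying \textup{(H1)} and every $(U_0,T,K)$ satisfying \textup{(H2)}, there are $\ell_0$ and $C$ such that, whenever
\[
\ell\ge\ell_0\quad\text{and}\quad A_\ell\le A\le\ell A_\ell,
\]
the solution of \eqref{sys} is smooth on $[0,T)\times\T^d$ and satisfies there
\begin{equation}\label{concl}
\dist\big(U(t,x),K\big)\le C\ell^{-1/2},\qquad |U(t,x)-V(t)|\le Ce^{-\ell t}.
\end{equation}
Here $V$ is a solution of \eqref{ode} with $|V(0)-\ol U_0|\le C/\ell$. The fields $u$ with this property contain a dense $G_\delta$ subset of $\mathscr L$. In particular, $u$ can be taken arbitrarily $C^\infty$-close to any constant field.
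\end{theorem}

If the shape of the flow may change with $\ell$, the construction also covers two dimensions.

\begin{theorem}\label{thm:seq}
Let $d\ge2$. There is a sequence of steady, real-analytic, divergence-free fields $v_\ell$ on $\T^d$ such that the conclusion of Theorem \ref{thm:main} holds with $Au$ replaced by $v_\ell$.
\end{theorem}

\begin{rmk}
The following systems satisfy (H1) and (H2) with $T=\infty$, so all their smooth data give global solutions for large $\ell$.
\begin{enumerate}
\item The PKS system \eqref{PKS} in any dimension, since $f(V,V)=0$. On $\T^3$ this gives the main theorem of \cite{HeI} with a flow that depends on neither time nor the datum.
\item Quasilinear chemotaxis systems with $\kappa=\left(\begin{smallmatrix}D(n,\cc)&-\chi(n,\cc)\\0&D_0\end{smallmatrix}\right)$ and $f=(0,n-\cc)$, for arbitrary smooth $D>0$ and $\chi$, and $D_0>0$.
\item The Shigesada--Kawasaki--Teramoto system \cite{SKT}
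\[
\pa_tU_i+Au\cdot\na U_i=\Delta\Big(d_iU_i+\sum_k\alpha_{ik}U_iU_k\Big),\qquad d_i>0,\ \alpha_{ik}\ge0,
\]
with positive data, any number of species and no detailed balance condition. For positive $U$, conjugating $\kappa$ by $\mathrm{diag}(U_i)$ gives a strictly diagonally dominant matrix with positive diagonal.
\item Every smooth system $\pa_tU+Au\cdot\na U=\na\cdot(a(U)\na U)$ satisfying the Legendre condition on $\R^m$. This is the class in which the counterexamples of \cite{SJ,Mooney} are set.
\end{enumerate}
\end{rmk}

\begin{rmk}
Neither (H2) nor the divergence form can be dropped: in each case Proposition \ref{pro:obs} gives a problem that blows up for every flow. The amplitudes in Theorem \ref{thm:main} form a set of upper density one. We do not know whether one flow can serve at all large amplitudes, or whether Theorem \ref{thm:main} holds for $d=2$. The proof uses compactness and gives no bound on $A_\ell$.
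\end{rmk}

\subsection{Sketch of the Proof}
If $a$ is close to a large scalar diffusion, maximal regularity gives global existence for large data. We therefore look for a flow whose eddy diffusivity is both large and \emph{scalar}. The second requirement is the obstacle, because the eddy diffusivity of a steady flow depends on the molecular one. By Taylor's formula \cite{Taylor}, a fine shear turns the streamwise diffusion matrix $\kappa$ into $\kappa+\sigma^2\kappa^{-1}$. For \eqref{PKS} we have $\kappa^{-1}=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. A strong shear thus exchanges one strongly coupled system for another.

The first idea is to let a uniform stream cross the shear. For a passive scalar it is classical \cite{MK} that each Fourier mode of the shear then contributes a multiple of $\kappa(\kappa^2+\tau^2)^{-1}$, where $\tau$ measures the crossing frequency. We combine this with the integral formula for the matrix sign function \cite[Chapter 5]{Higham}:
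\begin{equation}\label{sign}
\frac2\pi\int_0^\infty Y(Y^2+\tau^2\Id)^{-1}\,d\tau=\Id\qquad\text{if }\operatorname{Re}\operatorname{spec}Y>0 .
\end{equation}
A suitable superposition of modes therefore has an eddy diffusivity that is almost scalar, whatever $\kappa$ is. The resulting flow consists of thin parallel jets crossed by a stream. Two families of jets, in different directions and at separated scales, take care of all directions.

The second idea is that these flows are smoothly conjugate to translations. Run infinitely fast, a periodic flow of this kind does no mixing: it only deforms the diffusion tensor by a bounded amount. So we may add to it a much weaker flow of the same kind, which becomes active at a much larger amplitude and handles a larger class of systems. Repeating this yields one flow for all systems.

This last step follows the conjugation method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. Homogenization of alternating shears, one scale at a time, is used for passive scalars by Armstrong and Vicol \cite{AV}. We also use two-scale convergence \cite{Allaire} and a compactness argument in the spirit of Avellaneda and Lin \cite{AL}.

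\subsection{Notation}
We write $\wt U=U-\ol U$, and $\langle\cdot\rangle^j$ is the average in $x_j$. The push-forward is $\Phi_*v=(D\Phi\,v)\circ\Phi^{-1}$, and $\Pi_j=\Id-e_je_j^\top$. A \emph{tensor} $a=(a^{ik})$ acts on $\zeta\in(\R^m)^d$ by $(a\zeta)_i=\sum_ka^{ik}\zeta_k$, and $|a|$ is its operator norm. The tensor $P\otimes Y$ has blocks $P_{ik}Y$. We call $a$ \emph{$\Lambda$-coercive with symmetrizer $S$} if $S$ is symmetric and
\[
\Id\le S\le\Lambda\Id,\qquad\sum_{i,k}Sa^{ik}\zeta_k\cdot\zeta_i\ge\Lambda^{-1}|\zeta|^2\quad\text{for all }\zeta.
\]

Fix $p=d+3$ and $X=W^{1-2/p,p}(\T^d;\R^m)$. For a compact time interval $I$, let $\RR(I)=L^p(I;W^{-1,p})$, and let $\HH(I)$ be the space with norm
\[
\|W\|_{\HH(I)}=\|W\|_{L^p(I;W^{1,p})}+\|\pa_tW\|_{\RR(I)}+\sup_{t\in I}\|W(t)\|_X .
\]
The space $X$ is the trace space associated with the first two terms \cite[Section III.4.10]{Amann95}. It embeds in a H\"older space because $p>d+2$. Interpolation between $X$ and $W^{-1,p}$ gives
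\begin{equation}\label{holder}
\|W\|_{C^\alpha(I\times\T^d)}\le C\|W\|_{\HH(I)},
\end{equation}
with $\alpha>0$ and $C$ independent of $I$. All drifts below are smooth and divergence-free.

\section{Road Map}

We first work with globally Lipschitz systems, and allow the tensor to depend on $x$ so that we can change coordinates. Given $m$ and $\Lambda\ge1$, let $\Sys(\Lambda)$ be the set of pairs $(a,f)$ with these two properties:
\begin{itemize}
\item $a(x,V)$ and $f(V,V')$ are defined for all $x\in\T^d$ and $V,V'\in\R^m$, are bounded by $\Lambda$, and are $\Lambda$-Lipschitz in each argument;
\item for each $V$, the tensors $a(x,V)$, $x\in\T^d$, are $\Lambda$-coercive with a common symmetrizer.
\end{itemize}
A family $\FF$ is \emph{bounded} if it lies in some $\Sys(\Lambda)$. We refer to the equation
\begin{equation}\label{gen}
\pa_tU+v\cdot\na U=\na\cdot\big(a(x,U)\na U\big)+f(U,\ol U)
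\end{equation}
as $(a,f,v)$. By Lemma \ref{lem:local}, it has a unique maximal solution in $\HH$ for each $U_0\in X$, and this solution continues as long as $\|\wt U(t)\|_X$ is bounded.

\begin{defn}
Let $v$ be a steady drift and $\FF$ a bounded family. Suppose that the solution of $(a,f,v)$ is global whenever $(a,f)\in\FF$ and $\|\wt U_0\|_X\le R$.
\begin{enumerate}
\item[(i)] We say that $v$ \emph{$(R,\gamma)$-stabilizes} $\FF$ if there is $M$ such that all these solutions obey
\begin{equation}\label{stab}
\|\wt U\|_{\HH([t,t+1])}\le Me^{-\gamma t}\|\wt U_0\|_X,\qquad t\ge0 .
\end{equation}
\item[(ii)] We say that $v$ is \emph{$(R,\ell)$-regularizing} for $\FF$ if all these solutions obey, for all $t$ and $x$,
\begin{equation}\label{reg}
\dist\big(\wt U(t,x),\conv\wt U_0(\T^d)\big)\le\frac1\ell,\qquad
|\wt U(t,x)|\le\big(C_d\|\wt U_0\|_\infty+1\big)e^{-\ell t}.
\end{equation}
\end{enumerate}
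The dimensional constant $C_d$ is fixed in \eqref{heat}. A drift is \emph{$\ell$-regularizing} if it is $(\ell,\ell)$-regularizing for $\Sys(\ell^2)$ with $m=\ell$.
\end{defn}

\subsection{Linear Theory of Jets in a Cross Stream}
A \emph{profile in direction $j$} consists of a number $c>0$ and a trigonometric polynomial
\[
\phi(\vartheta)=\sqrt2\sum_{q=1}^{q_*}\sigma_q\sin(q\vartheta)\,e_{i(q)},\qquad i(q)\ne j .
\]
We allow $\phi=0$. For $N\in\mathbb N$, the map
\begin{equation}\label{hN}
h_N(x)=x+(cN)^{-1}\phi(Nx_j)
\end{equation}
is a volume-preserving diffeomorphism, and $(h_N)_*(cNe_j)=cNe_j+N\phi'(Nx_j)$. This is a shear flow with a cross stream. Its eddy diffusivity is described by
\[
\TT(Y)=\sum_{q=1}^{q_*}\sigma_q^2\;e_{i(q)}e_{i(q)}^\top\otimes Y\big(Y^2+c^2q^{-2}\Id\big)^{-1},
\]
which is smooth on the set of matrices $Y$ with spectrum in the open right half-plane. For a bounded family $\FF$, the \emph{effective family} is
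\[
\FF^\eff=\big\{(a^\eff,f):(a,f)\in\FF\big\},\qquad a^\eff=\big\langle a+\TT(a^{jj})\big\rangle^j .
\]

\begin{lem}\label{lem:scalar}
Let $\FF$ be a bounded family and $1\le j\le d$.
\begin{enumerate}
\item[(i)] For every profile in direction $j$, the family $\FF^\eff$ is bounded.
\item[(ii)] For all $D,\theta>0$ there is a profile in direction $j$ such that $|\TT(a^{jj})-D\,\Pi_j\otimes\Id|\le\theta D$ everywhere, for all $(a,f)\in\FF$.
\end{enumerate}
\end{lem}

\subsection{Nonlinear Theory}
Put $\Pi=\Pi_1+\Pi_2=\mathrm{diag}(1,1,2,\dots,2)$ and $\LL=\na\cdot\Pi\na$. The semigroup $e^{s\LL}$ is convolution with a probability measure. For a constant $C_d$ depending only on $d$,
\begin{equation}\label{heat}
\|e^{s\LL}\wt U_0\|_\infty\le C_de^{-s}\|\wt U_0\|_\infty .
\end{equation}
The first proposition treats systems that are almost scalar.

\begin{pro}\label{pro:base}
There is $C_0=C_0(d,m)$ with the following property. Let $D\ge1$ and $0<\theta\le1/C_0$. Let $\FF$ be a bounded family whose members satisfy $|a-D\,\Pi\otimes\Id|\le\theta D$ and have $f$ Lipschitz with constant $\theta D$ in each argument. Then the zero drift $(R,D/2)$-stabilizes $\FF$ for every $R$, and
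\[
\|\wt U(t)-e^{Dt\LL}\wt U_0\|_\infty\le C_0\theta\,e^{-Dt/2}\|\wt U_0\|_X .
\]
\end{pro}

The second transfers stability from the effective systems to the stirred ones, for all time.

\begin{pro}\label{pro:step}
Fix a bounded family $\FF$ and a profile in direction $j$. Let $w$ be a drift that is independent of $x_j$ and $(R,\gamma)$-stabilizes $\FF^\eff$. Let $0<\gamma'<\gamma$ and $\ep>0$. Then for all large $N$, every drift $v$ with
\begin{equation}\label{near}
\|v-(h_N)_*(cNe_j+w)\|_\infty\le1/N
\end{equation}
$(R,\gamma')$-stabilizes $\FF$. Moreover, let $U$ and $U^*$ solve $(a,f,v)$ and $(a^\eff,f,w)$ with the same datum, where $(a,f)\in\FF$ and $\|\wt U_0\|_X\le R$. Then
\begin{equation}\label{close}
\|\wt U(t,\cdot+cNte_j)-\wt U^*(t)\|_\infty\le\ep e^{-\gamma't},\qquad t\ge0 .
\end{equation}
\end{pro}

\subsection{Suppression of Blow-up}
Applying Proposition \ref{pro:step} in successive directions leads to the next statement.

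\begin{pro}\label{pro:univ}
Let $\ell\in\mathbb N$.
\begin{enumerate}
\item[(i)] If $d\ge2$, there is a real-analytic $\ell$-regularizing drift.
\item[(ii)] If $d\ge3$, there is an open dense set $\mathscr G_\ell\subset\mathscr L$ such that, for each $u\in\mathscr G_\ell$, the drift $Au$ is $\ell$-regularizing for some $A\ge\ell$.
\end{enumerate}
\end{pro}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:seq}]
The space $\mathscr L$ is completely metrizable, so $\bigcap_\ell\mathscr G_\ell$ is a dense $G_\delta$ set. Take $u$ in it, and choose $A_\ell\ge\ell$ so that $v_\ell=A_\ell u$ is $\ell$-regularizing. For Theorem \ref{thm:seq}, take $v_\ell$ from part (i) instead. It suffices to treat the drifts $\lambda v_\ell$ with $1\le\lambda\le\ell$.

Let a system and $(U_0,T,K)$ be given. Choose a closed neighborhood $K'=K+\ol B_r\subset O$, and let $\pi$ be the nearest-point projection onto $K'$. By (H1) and compactness, the truncated pair $a_\pi(V)=a(\pi V)$, $f_\pi(V,V')=f(\pi V,\pi V')$ lies in some $\Sys(\Lambda)$. Let $U$ solve $(a_\pi,f_\pi,\lambda v_\ell)$.

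The function $U(t/\lambda,x)$ solves $(a_\pi/\lambda,f_\pi/\lambda,v_\ell)$. Let $\ell\ge\max\{m,4\Lambda,\|\wt U_0\|_X\}$, and append $\ell-m$ uncoupled heat equations with zero data. The enlarged system lies in $\Sys(\ell^2)$. Hence $U$ is global, and since $\lambda\ge1$ it satisfies \eqref{reg}.

Put $g(V)=f_\pi(V,V)$, which is $2\Lambda$-Lipschitz. By \eqref{reg},
\[
\Big|\frac{d}{dt}\ol U-g(\ol U)\Big|\le\Lambda\|\wt U\|_\infty\le Ce^{-\ell t}.
\]
Let $V_k$ solve $\dot V_k=g(V_k)$ with $V_k(k)=\ol U(k)$. Gr\"onwall's inequality, applied backward in time, gives
\[
|V_k(t)-\ol U(t)|\le C\int_t^ke^{2\Lambda(s-t)}e^{-\ell s}\,ds\le C\ell^{-1}e^{-\ell t},\qquad0\le t\le k .
\]
A subsequence converges to a solution $V$ of $\dot V=g(V)$ that obeys the same bound for all $t$. Thus $|V(0)-\ol U_0|\le C/\ell$ and $|U-V|\le Ce^{-\ell t}$. For large $\ell$, (H2) and uniqueness show that $V$ solves \eqref{ode} and stays in $K$ on $[0,T)$.

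Consequently $\dist(U(t,x),K)\le Ce^{-\ell t}$ for $t<T$. The first inequality in \eqref{reg} and the convexity of $K$ also give
\[
\dist(U(t,x),K)\le|\ol U(t)-\ol U_0|+1/\ell\le\Lambda t+1/\ell .
\]
Use the second bound for $t\le\ell^{-1/2}$ and the first afterwards. This proves \eqref{concl}. For large $\ell$, the solution takes values in $K'$ on $[0,T)$, so the truncation is inactive and $U$ solves the original system. It is H\"older continuous by \eqref{holder}, hence smooth by the standard Schauder bootstrap; see \cite{Amann93}.
\end{proof}

Section \ref{sec:lin} contains the linear theory, and Section \ref{sec:nl} proves Propositions \ref{pro:base} and \ref{pro:step}. Proposition \ref{pro:univ} is proved in Section \ref{sec:alt}.

\section{Linear Theory}\label{sec:lin}

\subsection{A Scalar Eddy Diffusivity}
\begin{proof}[Proof of Lemma \ref{lem:scalar}]
Let $\FF\subset\Sys(\Lambda)$. All the matrices $a^{jj}(x,V)$ lie in
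\[
\mathcal Y=\big\{Y:\ |Y|\le\Lambda,\ \ SYz\cdot z\ge\Lambda^{-1}|z|^2\text{ for all $z$, for some symmetric }\Id\le S\le\Lambda\Id\big\}.
\]
This set is compact, and its elements have spectrum in the open right half-plane. So $\TT$ is bounded and Lipschitz on $\mathcal Y$.

For fixed $S$, the matrices $Y$ with $SYz\cdot z>0$ for all $z\ne0$ form a convex cone. It is closed under inversion, since $SY^{-1}z\cdot z=SYy\cdot y$ for $y=Y^{-1}z$. Hence it contains $Y(Y^2+\tau^2\Id)^{-1}=(Y+\tau^2Y^{-1})^{-1}$ whenever it contains $Y$. Adding $\TT(a^{jj})$ and averaging in $x_j$ therefore preserves $\Lambda$-coercivity with the same symmetrizer. This proves (i).

For (ii), let $F(s)=Y(\Id+s^2Y^2)^{-1}$. It is continuous in $(s,Y)\in[0,\infty)\times\mathcal Y$, and $|F(s)|\le C(1+s)^{-2}$. We have
\[
\int_0^\infty F(s)\,ds=\frac\pi2\,\Id,
\]
which is \eqref{sign} after the substitution $s=1/\tau$. Indeed, this holds for positive scalars, hence for scalars with positive real part by analyticity. It follows for diagonalizable $Y$, and for all $Y$ by density.

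Let $c$ be a large integer and $q_*=c^2$. Let $i(q)$ run cyclically through the $d-1$ indices different from $j$, and set
\[
\sigma_q^2=\frac{2(d-1)Dc}{\pi q^2}.
\]
Then $\TT(Y)$ is block diagonal, its $jj$ block vanishes, and for $i\ne j$ its $ii$ block is
\[
\frac{2D}\pi\sum_{q\le c^2,\ i(q)=i}\frac{d-1}c\,F\Big(\frac qc\Big).
\]
This is a Riemann sum of mesh $(d-1)/c$. As $c\to\infty$ it converges to $D\,\Id$, uniformly on $\mathcal Y$.
\end{proof}

\subsection{Estimates Uniform in the Frequency}
A measurable tensor field $b_0$ on $\R\times\R^d$ is a \emph{$\Lambda$-laminate} if the following hold for some $j$:
\begin{itemize}
\item $b_0$ depends only on $(t,x_j)$, and $b_0^{jj}$ depends only on $t$;
\item $|b_0|\le\Lambda$, and all values of $b_0$ are $\Lambda$-coercive with one symmetrizer $S$.
\end{itemize}
We use a special case of the $L^p$ estimate of Dong and Kim \cite{DK} for systems with partially BMO coefficients. Let $b_0$ be a $\Lambda$-laminate with $S=\Id$. There are $\lambda_0\ge1$ and $C$, depending only on $d,m,p,\Lambda$, with the following property. If $\lambda\ge\lambda_0$ and
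\[
\pa_tW+\lambda W=\na\cdot(b_0\na W+G)+g\quad\text{on }(-\infty,t_1)\times\R^d,
\]
with $W,\na W,G,g\in L^p$, then
\begin{equation}\label{DK}
\lambda\|W\|_p+\lambda^{1/2}\|\na W\|_p\le C\big(\lambda^{1/2}\|G\|_p+\|g\|_p\big).
\end{equation}
Replacing $W$ by $S^{1/2}W$ extends this to every $\Lambda$-laminate.

\begin{lem}\label{lem:mr}
For each $\Lambda$ there is $\eta=\eta(\Lambda)\in(0,1]$ with the following property. Let $I$ have length at most $T$, let $0<r<1$, and let $b$ be a tensor field on $I\times\T^d$. Suppose that on each cylinder $(I\cap[t_0,t_0+r])\times B_r(x_0)$ there is a $\Lambda$-laminate $b_0$ with $|b-b_0|\le\eta$. Then the problem
\[
\pa_tW-\na\cdot(b\na W)=Q\in\RR(I),\qquad W(\min I)=W_0\in X
\]
has a unique solution in $\HH(I)$, and
\[
\|W\|_{\HH(I)}\le C(\Lambda,r,T)\big(\|W_0\|_X+\|Q\|_{\RR(I)}\big).
\]
\end{lem}

\begin{proof}
We first prove the estimate for $I=[t_0,t_0+\tau]$ with $\tau\le r$ and $W_0=0$. Write $Q=\na\cdot G+g$ with $\|G\|_p+\|g\|_p\le C\|Q\|_{\RR(I)}$. Take a finite partition of unity $\chi_\nu$ subordinate to balls of radius $r$, with associated laminates $b_\nu$. The function $W_\nu=\chi_\nu W$ solves $\pa_tW_\nu=\na\cdot(b_\nu\na W_\nu+G_\nu)+g_\nu$, where
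\[
G_\nu=(b-b_\nu)\na W_\nu-b(W\otimes\na\chi_\nu)+\chi_\nu G,\qquad
g_\nu=\chi_\nu g-(b\na W+G)\cdot\na\chi_\nu .
\]
Extend $W_\nu$ by zero to $t<t_0$ and to $\R^d$. Apply \eqref{DK} to $e^{-\lambda(t-t_0)}W_\nu$ with $\lambda=\lambda_0/\tau$. This gives
\[
\tau^{-1/2}\|W_\nu\|_p+\|\na W_\nu\|_p\le C_\Lambda\big(\|G_\nu\|_p+\tau^{1/2}\|g_\nu\|_p\big).
\]
With $\eta=\min\{1,1/(2C_\Lambda)\}$, the first term of $G_\nu$ is absorbed. Summing over $\nu$,
\[
\tau^{-1/2}\|W\|_p+\|\na W\|_p\le C(\Lambda,r)\big(\|Q\|_{\RR(I)}+\|W\|_p+\tau^{1/2}\|\na W\|_p\big).
\]
The last two terms are absorbed if $\tau\le\tau_0(\Lambda,r)$. The equation then bounds $\pa_tW$, and the trace theorem bounds $\sup_t\|W\|_X$.

For general $W_0$, subtract $e^{(t-t_0)\Delta}W_0$. For general $I$, join intervals of length at most $\tau_0$. The fields $(1-s)b+s\,\Id$, $0\le s\le1$, satisfy the same hypotheses, so solvability follows by the method of continuity.
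\end{proof}

In particular, the lemma applies to any continuous field whose values are bounded by $\Lambda$ and $\Lambda$-coercive.

\subsection{The Limit of the Flux}
Fix a profile in direction $j$, and define
\[
\vartheta_N=Nx_j+cN^2t,\qquad H(\vartheta)=\big(\phi(\vartheta)e_j^\top-e_j\phi(\vartheta)^\top\big)\otimes\Id .
\]
Since $\phi_j=0$, a direct computation gives
\begin{equation}\label{stream}
\na\cdot\big(H(\vartheta_N)\na W\big)=-N\phi'(\vartheta_N)\cdot\na W .
\end{equation}
Also $H^{jj}=0$, and $\sum_{i,k}SH^{ik}\zeta_k\cdot\zeta_i=0$ for every symmetric $S$.

\begin{lem}\label{lem:flux}
Let $N\to\infty$ along a sequence of integers, and assume the following.
\begin{enumerate}
\item[(a)] $W_N$ is bounded in $\HH(I)$ and converges uniformly to $W$.
\item[(b)] $b_N(t,x)-b(t,x,cNt)\to0$ uniformly. Here $b(t,x,s)$ is continuous and $2\pi$-periodic in $s$, and $b^{jj}$ has spectrum in the open right half-plane.
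\item[(c)] $\pa_tW_N=\na\cdot J_N+Q_N$, where $J_N=(b_N+H(\vartheta_N))\na W_N$ and $Q_N$ is bounded in $L^p(I\times\T^d)$.
\end{enumerate}
Then $J_N\rightharpoonup b^\eff\na W$ in $L^p$, where $b^\eff=\frac1{2\pi}\int_0^{2\pi}\big(b+\TT(b^{jj})\big)\,ds$.
\end{lem}

\begin{proof}
For continuous $\psi(t,x,s,\vartheta)$, periodic in $s$ and $\vartheta$, write $\psi_N(t,x)=\psi(t,x,cNt,\vartheta_N)$. Let $\iint$ denote integration in $(t,x)$ and averaging in $(s,\vartheta)$. Every nonconstant Fourier mode in $(s,\vartheta)$ oscillates in $x_j$ or in $t$, so $\int\psi_N\to\iint\psi$. By the usual two-scale compactness argument \cite{Allaire}, along a subsequence there is $\Xi\in L^p$ with
\[
\int\na W_N\,\psi_N\to\iint\Xi\,\psi\quad\text{for all such }\psi .
\]
By (b), the two-scale limit of $J_N$ is $J=(b+H(\vartheta))\Xi$.

Let $\psi$ be smooth. If $i\ne j$, or if $\psi$ does not depend on $\vartheta$, then
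\[
\int\pa_iW_N\,\psi_N=-\int W_N(\pa_{x_i}\psi)_N\to\iint\pa_iW\,\psi .
\]
Hence $\Xi_i=\pa_iW$ for $i\ne j$, and $\Xi_j=\pa_jW+g$ with $g$ of zero mean in $\vartheta$.

Now take $\psi$ compactly supported in the interior of $I$, and test (c) with $N^{-1}\psi_N$. We have
\[
\pa_t(N^{-1}\psi_N)=N^{-1}(\pa_t\psi)_N+c(\pa_s\psi)_N+c\,\pa_j(\psi_N)-c(\pa_{x_j}\psi)_N .
\]
The first two terms tend weakly to zero. Therefore
\[
-\int W_N\cdot\pa_t(N^{-1}\psi_N)\to c\iint(\Xi_j-\pa_jW)\cdot\psi=c\iint g\cdot\psi .
\]
The flux term tends to $-\iint J_j\cdot\pa_\vartheta\psi$, and the term with $Q_N$ tends to zero. With $Y=b^{jj}$ we have $J_j=(b\na W)_j+Yg-\phi\cdot\na W$. We obtain the cell problem
\[
c\,g=\pa_\vartheta\big(Yg-\phi\cdot\na W\big).
\]
Its Fourier coefficients in $\vartheta$ are $\hat g_q=(Y+\mathrm ic/q)^{-1}\,\hat\phi_q\cdot\na W$ for $q\ne0$. Consequently the mean of $J_i$ in $\vartheta$ is
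\[
(b\na W)_i+\sum_{q\ne0}\ol{\hat\phi_{q,i}}\,\hat g_q=\big((b+\TT(Y))\na W\big)_i .
\]
Here we used $\frac12\big[(Y+\mathrm i\tau)^{-1}+(Y-\mathrm i\tau)^{-1}\big]=Y(Y^2+\tau^2\Id)^{-1}$. Averaging in $s$ identifies the weak limit of $J_N$, which does not depend on the subsequence.
\end{proof}

\section{Nonlinear Theory}\label{sec:nl}

\subsection{Almost Scalar Systems}
\begin{proof}[Proof of Proposition \ref{pro:base}]
Use the time $s=Dt$. For $[0,s_*]$ inside the interval of existence, set $\|Z\|_*=\|e^{s/2}Z\|_{\HH([0,s_*])}$. On mean-zero functions, the spectrum of $-\LL-\frac12$ lies in $[\frac12,\infty)$. Maximal regularity for the heat equation therefore gives
\[
\|Z\|_*\le C\big(\|Z(0)\|_X+\|e^{s/2}(\pa_s-\LL)Z\|_{\RR([0,s_*])}\big)
\]
for mean-zero $Z$, with $C$ independent of $s_*$. The function $Z=\wt U-e^{s\LL}\wt U_0$ vanishes at $s=0$ and solves
\[
(\pa_s-\LL)Z=\na\cdot\big((D^{-1}a-\Pi\otimes\Id)\na\wt U\big)+D^{-1}\wt f .
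\]
Here $\wt f$ is the mean-zero part of $f(U,\ol U)-f(\ol U,\ol U)$. The right side is bounded in $W^{-1,p}$ by $C\theta\|\wt U\|_{W^{1,p}}$. Hence
\[
\|Z\|_*\le C\theta\big(\|Z\|_*+\|\wt U_0\|_X\big).
\]
For small $\theta$ this gives $\|Z\|_*\le2C\theta\|\wt U_0\|_X$ and $\|\wt U\|_*\le C\|\wt U_0\|_X$. So the solution is global, and both estimates follow.
\end{proof}

\subsection{From the Effective System to the Stirred System}
\begin{proof}[Proof of Proposition \ref{pro:step}]
Let $\FF\subset\Sys(\Lambda)$ and $\delta=\|\wt U_0\|_X\le R$. If $\delta=0$, both solutions are spatially constant and coincide, so assume $\delta>0$. The constants below do not depend on $N$, $v$, the member of $\FF$ or the datum.

\smallskip\noindent\textbf{Step \#1: The moving frame.}
We have $Dh_N=\Id+c^{-1}\phi'(Nx_j)e_j^\top$ and $|h_N^{-1}(x)-x|\le C/N$. By \eqref{near},
\[
v=cNe_j+N\phi'(Nx_j)+w+z,\qquad z=c^{-1}w_j\,\phi'(Nx_j)+O(1/N),\qquad\na\cdot z=0 .
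\]
Put $U_N(t,x)=U(t,x+cNte_j)$ and $z_N(t,x)=z(x+cNte_j)$. Since $w$ is independent of $x_j$, the fields $z_N$ are bounded and tend to zero weakly-$*$. Moreover, by \eqref{stream},
\begin{equation}\label{moving}
\pa_tU_N+(w+z_N)\cdot\na U_N=\na\cdot\big((b_N+H(\vartheta_N))\na U_N\big)+f(U_N,\ol U_N),
\end{equation}
where $b_N=a(x+cNte_j,U_N)$. Thus
\begin{equation}\label{fluct}
\pa_t\wt U_N-\na\cdot\big((b_N+H(\vartheta_N))\na\wt U_N\big)=Q_N,
\end{equation}
where $Q_N$ is the mean-zero part of $f(U_N,\ol U_N)$ minus $(w+z_N)\cdot\na\wt U_N$. The drift is divergence-free, so
\begin{equation}\label{Qbd}
\|Q_N\|_{W^{-1,p}}\le C\|\wt U_N\|_\infty,\qquad\|Q_N\|_{L^p}\le C\|\wt U_N\|_{W^{1,p}} .
\end{equation}

\smallskip\noindent\textbf{Step \#2: A bound uniform in $N$.}
By \eqref{stab}, \eqref{holder} and $|f|\le\Lambda$, the effective solution $U^*$ has a fixed modulus of continuity on $[0,\infty)\times\T^d$. Let $\Lambda_1=\Lambda+\sup|H|$, $\eta=\eta(\Lambda_1)$ and $\rho=\eta/(2\Lambda)$. For each $(t_0,x_0)$, the field
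\[
a\big(x_0+cNte_j,\,U^*(t_0,x_0)\big)+H(\vartheta_N)
\]
is a $\Lambda_1$-laminate. So there is a fixed $r>0$ such that Lemma \ref{lem:mr} applies to \eqref{fluct}, with parameters $(\Lambda_1,r)$, on any time interval where $|U_N-U^*|\le\rho$.

Fix $T\ge1$. Let $T_N$ be the supremum of the times $t\le T$ such that $U_N$ exists and $|U_N-U^*|\le\rho$ on $[0,t]\times\T^d$. For $t<T_N$, Lemma \ref{lem:mr} and \eqref{Qbd} give
\[
\|\wt U_N\|^p_{\HH([0,t])}\le C_T\delta^p+C_T\int_0^t\|\wt U_N\|^p_{\HH([0,s])}\,ds .
\]
By Gr\"onwall's inequality,
\begin{equation}\label{unif}
\|\wt U_N\|_{\HH([0,T_N])}\le C_T\delta .
\end{equation}
In particular the solution continues beyond $T_N$. Either $T_N=T$, or $\|U_N(T_N)-U^*(T_N)\|_\infty=\rho$.

\smallskip\noindent\textbf{Step \#3: Convergence on bounded time intervals.}
We claim that there are numbers $\ep_N(T)\to0$ with
\begin{equation}\label{rel}
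\|U_N-U^*\|_{L^\infty([0,T_N]\times\T^d)}\le\ep_N(T)\,\delta .
\end{equation}
Put $Z_N=(U_N-U^*)/\delta$. Its mean-zero part is bounded in $\HH([0,T_N])$ by \eqref{stab} and \eqref{unif}. Its mean vanishes at $t=0$ and obeys $|\frac d{dt}\ol Z_N|\le2\Lambda\|Z_N\|_\infty$. So $Z_N$ is bounded in $\HH([0,T_N])$, and hence equicontinuous.

Suppose that \eqref{rel} fails along a sequence $N\to\infty$. The system, drift and datum may vary along the sequence, and we suppress this in the notation. Pass to a subsequence on which $T_N$ converges. By equicontinuity and $Z_N(0)=0$, there is $I=[0,T']$, with $0<T'<\lim T_N$, on which $Z_N$ stays away from zero in the supremum norm.

Along a further subsequence, the following limits exist uniformly on $I\times\T^d$ and weakly in $L^p(I;W^{1,p})$:
\[
\wt U_N/\delta\to W,\qquad\wt U^*/\delta\to W^*,\qquad Z_N\to Z\not\equiv0 .
\]
Here $Z\in\HH(I)$, $Z(0)=0$ and $\na Z=\na W-\na W^*$. By the Arzel\`a--Ascoli theorem we may also assume that, uniformly in $(t,x,s)$,
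\[
a(x+se_j,U_N(t,x))\to b(t,x,s),\qquad a(x+se_j,U^*(t,x))\to b_*(t,x,s).
\]
Then $|b-b_*|\le\Lambda R|Z|$. With the notation of Lemma \ref{lem:flux}, it follows that $|b^\eff-b_*^\eff|\le C|Z|$, and that $a^\eff(x,U^*)\to b_*^\eff$ uniformly. The field $b^\eff$ is continuous. It is $\Lambda$-coercive at each point, by the compactness of the set of symmetrizers and the proof of Lemma \ref{lem:scalar}(i).

Subtract the equation of $U^*$ from \eqref{moving}, divide by $\delta$, and pass to the limit.
\begin{itemize}
\item By \eqref{fluct}--\eqref{unif}, Lemma \ref{lem:flux} applies to $\wt U_N/\delta$. Its flux converges weakly to $b^\eff\na W$.
\item The flux of $U^*/\delta$ converges weakly to $b_*^\eff\na W^*$.
\item The term $z_N\cdot\na U_N/\delta=\na\cdot(z_N\wt U_N/\delta)$ tends to zero in distributions.
\item The difference of the reaction terms, divided by $\delta$, has a weak-$*$ limit $F$ with $|F|\le2\Lambda\|Z(t)\|_\infty$.
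\end{itemize}
We obtain
\[
\pa_tZ-\na\cdot(b^\eff\na Z)=\na\cdot\big((b^\eff-b_*^\eff)\na W^*\big)-w\cdot\na Z+F .
\]
Lemma \ref{lem:mr} now gives
\[
\|Z(t)\|_\infty^p\le C\int_0^t\big(1+\|\na W^*(s)\|_p^p\big)\|Z(s)\|_\infty^p\,ds .
\]
The weight is integrable, so $Z\equiv0$. This contradiction proves \eqref{rel}. Once $\ep_N(T)R<\rho$, Step \#2 shows that $T_N=T$.

\smallskip\noindent\textbf{Step \#4: Iteration.}
Apply Lemma \ref{lem:mr} on $[T-1,T]$ to $(t-T+1)\wt U_N$. By \eqref{Qbd}, \eqref{stab} and \eqref{rel}, for large $N$,
\[
\|\wt U_N(T)\|_X\le C_1\|\wt U_N\|_{L^\infty([T-1,T]\times\T^d)}\le C_2\big(e^{-\gamma T}+\ep_N(T)\big)\delta .
\]
The constants $C_1$ and $C_2$ do not depend on $T$, because $r$ does not. Fix $\gamma''\in(\gamma',\gamma)$. Choose first $T$ and then $N$ so large that
\[
\|\wt U(T)\|_X=\|\wt U_N(T)\|_X\le e^{-\gamma''T}\|\wt U_0\|_X .
\]
In the original frame the system is autonomous, and $U(T)$ is again an admissible datum. Iterating, and using \eqref{unif} on each interval, we see that $U$ is global and
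\begin{equation}\label{decay}
\|\wt U(t)\|_X\le M'e^{-\gamma''t}\delta,
\end{equation}
with $M'$ independent of $N$. Changing frame alters the $\HH$ norm by a factor at most $CN$. So \eqref{stab} also holds with rate $\gamma''$, with a constant depending on $N$.

Finally, by \eqref{decay} and the stability of $U^*$, there is $T_1$ independent of $N$ such that \eqref{close} holds for $t\ge T_1$. For $t\le T_1$ it follows from \eqref{rel}, with $T_1$ in place of $T$, after increasing $N$.
\end{proof}

\section{Alternating Construction}\label{sec:alt}

We first combine two families of jets, with cross streams in the directions $e_1$ and $e_2$.

\begin{lem}\label{lem:two}
Let $\FF$ be a bounded family, $R>0$ and $\ell\in\mathbb N$.
\begin{enumerate}
\item[(i)] If $d\ge2$, there is a real-analytic drift that is $(R,\ell)$-regularizing for $\FF$.
\item[(ii)] If $d\ge3$, there are $\beta\in\R^d$ and a volume-preserving diffeomorphism $h$ with $h_*e_3=e_3$ that have the following property. For all large $N\in\mathbb N$, every drift $v$ with $\|v-h_*(Ne_3+\beta)\|_\infty\le1/N$ is $(R,\ell)$-regularizing for $\FF$.
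\end{enumerate}
\end{lem}

\begin{proof}
Let $\FF\subset\Sys(\Lambda)$. In case (i), put $\FF_2=\FF$. In case (ii), let $\FF_2$ be the effective family of $\FF$ for the trivial profile $c=1$, $\phi=0$ in direction $3$; this replaces $a$ by $\langle a\rangle^3$. In both cases $\FF_2\subset\Sys(\Lambda)$. Put $\ep=1/(4\ell)$, and choose $\theta$ and $D$ with
\[
\theta\le1/C_0,\qquad C_0\theta R\le\ep,\qquad D\ge\max\{2\ell+6,\ 3\Lambda/\theta\}.
\]

The profiles are chosen from the fine scale to the coarse one. Apply Lemma \ref{lem:scalar}(ii) to $\FF_2$ in direction $2$, with parameters $D$ and $\theta/3$. Call the profile $(c_2,\phi_2)$ and the effective family $\FF_1$. Do the same for $\FF_1$ in direction $1$, obtaining $(c_1,\phi_1)$ and $\FF_0$. Every tensor in $\FF_0$ satisfies
\[
|a-D(\Pi_1+\Pi_2)\otimes\Id|\le\Lambda+\tfrac23\theta D\le\theta D,
\]
and the reaction terms are unchanged. By Proposition \ref{pro:base}, the zero drift $(R,\ell+3)$-stabilizes $\FF_0$. The fluctuations of the corresponding solutions are within $\ep e^{-\ell t}$ of $e^{Dt\LL}\wt U_0$.

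The frequencies are chosen in the opposite order. Let $h^{(j)}$ be the map \eqref{hN} for the profile $(c_j,\phi_j)$ and a frequency $N_j$. By Proposition \ref{pro:step}, for large $N_1$ the drift
\[
w_1=h^{(1)}_*(c_1N_1e_1)
\]
$(R,\ell+2)$-stabilizes $\FF_1$. It depends only on $x_1$, so the proposition applies again. For large $N_2$, the drift
\[
w_2=h^{(2)}_*(c_2N_2e_2+w_1)
\]
$(R,\ell+1)$-stabilizes $\FF_2$. It is real-analytic and depends only on $(x_1,x_2)$. Since $h^{(1)}_*e_2=e_2$, we have
\[
w_2=h_*\beta,\qquad h=h^{(2)}\circ h^{(1)},\qquad\beta=c_1N_1e_1+c_2N_2e_2 .
\]
In case (i), take $v=w_2$. In case (ii) we have $h_*e_3=e_3$, so $h_*(Ne_3+\beta)=Ne_3+w_2$. A third application of Proposition \ref{pro:step}, with the trivial profile in direction $3$, shows that each $v$ in the statement $(R,\ell)$-stabilizes $\FF$ when $N$ is large.

In each application we use the tolerance $\ep$ in \eqref{close}. Adding the errors, we find a constant vector $\beta'$ such that every solution for the drift $v$ satisfies
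\[
\|\wt U(t,\cdot+t\beta')-e^{Dt\LL}\wt U_0\|_\infty\le4\ep e^{-\ell t}=\ell^{-1}e^{-\ell t}.
\]
The function $e^{Dt\LL}\wt U_0$ takes values in $\conv\wt U_0(\T^d)$ and obeys \eqref{heat}. This proves \eqref{reg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:univ}]
Part (i) is Lemma \ref{lem:two}(i). For (ii), let $\mathscr G_\ell$ be the interior, relative to $\mathscr L$, of the set of $u$ such that $Au$ is $\ell$-regularizing for some $A\ge\ell$. We must show that it is dense.

Every constant vector is a limit of vectors $\mu k$, with $\mu>0$ and $k\in\mathbb Z^d$ primitive. Each such $k$ equals $Le_3$ for some $L\in SL_d(\mathbb Z)$. Absorbing $L$ into the diffeomorphism, we see that the fields $\Phi_*(\mu e_3)$ are dense in $\mathscr L$. Fix one of them.

Since $\Phi$ preserves volume, $U$ solves $(a,f,\Phi_*v)$ if and only if $U\circ\Phi$ solves $(a_\Phi,f,v)$, where
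\[
a_\Phi^{ik}(x,V)=\sum_{i',k'}P_{ii'}(x)P_{kk'}(x)\,a^{i'k'}(\Phi(x),V),\qquad P=(D\Phi)^{-1}.
\]
This transformation preserves symmetrizers, up to a change in the coercivity constant. So, with $m=\ell$, the family $\FF=\{(a_\Phi,f):(a,f)\in\Sys(\ell^2)\}$ is bounded. There is also $R$ such that $\|\wt U_0\|_X\le\ell$ implies $\|\wt U_0\circ\Phi\|_X\le R$. The inequalities \eqref{reg} are invariant under composition with $\Phi$. Hence $\Phi_*v$ is $\ell$-regularizing whenever $v$ is $(R,\ell)$-regularizing for $\FF$.

Take $h$ and $\beta$ from Lemma \ref{lem:two}(ii). For large $N$, put $A=N/\mu\ge\ell$ and
\[
u_N=(\Phi\circ h)_*\big(\mu e_3+A^{-1}\beta\big)=\Phi_*(\mu e_3)+A^{-1}(\Phi\circ h)_*\beta .
\]
The first expression shows that $u_N\in\mathscr L$. The second shows that $u_N\to\Phi_*(\mu e_3)$ in $C^\infty$, because $h$ and $\beta$ do not depend on $N$.

Finally, $Au_N=\Phi_*h_*(Ne_3+\beta)$. By Lemma \ref{lem:two}(ii), $Au$ is $\ell$-regularizing for every $u\in\mathscr L$ that is sufficiently close to $u_N$ in the supremum norm. Thus $u_N\in\mathscr G_\ell$ for large $N$, and $\mathscr G_\ell$ is dense.
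\end{proof}

\appendix
\section{General Lemmas}

\begin{lem}\label{lem:local}
Let $(a,f)\in\Sys(\Lambda)$, let $v$ be a steady drift, and let $U_0\in X$. Then \eqref{gen} has a unique maximal solution, which lies in $\HH([0,t])$ for each $t$ below its lifespan. The lifespan is bounded below in terms of $\Lambda$, $\|v\|_\infty$ and an upper bound for $\|\wt U_0\|_X$. In particular, the solution continues as long as $\|\wt U(t)\|_X$ is bounded.
\end{lem}

\begin{proof}
Lemma \ref{lem:mr} applies to $b(x)=a(x,U_0(x))$, with $r$ depending on $\Lambda$ and $\|\wt U_0\|_X$. For $U\in\HH([0,\tau])$ with $U(0)=U_0$, let $\Gamma U$ be the solution $Z$ of
\[
\pa_tZ-\na\cdot(b\na Z)=\na\cdot\big((a(x,U)-b)\na U\big)-v\cdot\na U+f(U,\ol U),\qquad Z(0)=U_0 .
\]
Consider the set where $\|U-\ol U_0\|_\HH\le\varrho$. By \eqref{holder}, any two of its elements satisfy
\[
\|U-U_0\|_\infty\le C\tau^\alpha\varrho,\qquad\|U-U'\|_\infty\le C\tau^\alpha\|U-U'\|_\HH .
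\]
For $\tau\le1$, Lemma \ref{lem:mr} therefore gives
\[
\|\Gamma U-\ol U_0\|_\HH\le C\|\wt U_0\|_X+C\big(\tau^\alpha+\tau^{1/p}\big)(1+\varrho)^2,
\]
\[
\|\Gamma U-\Gamma U'\|_\HH\le C\tau^\alpha(1+\varrho)\|U-U'\|_\HH .
\]
Choose $\varrho$ large and then $\tau$ small. The map $\Gamma$ is then a contraction of this set. The second estimate also gives uniqueness.
\end{proof}

\begin{pro}\label{pro:obs}
Let $v$ be any smooth divergence-free field, possibly time-dependent.
\begin{enumerate}
\item[(i)] Let $m=1$ and let $f=f(U)$ be convex on $\R$. Suppose that the solution of $\dot V=f(V)$, $V(0)=\ol U_0$, tends to $+\infty$ at a finite time $T_*$. Then the solution of \eqref{sys} with drift $v$ has lifespan at most $T_*$.
\item[(ii)] Consider the system
\[
\pa_t\omega+v\cdot\na\omega=\Delta\omega,\qquad\pa_ty+v\cdot\na y=\Delta y+y^2|\na\omega|^2,
\]
for which all constants are equilibria. If $y_0>0$ and $\int y_0^{-1}\le\frac14\|\wt\omega_0\|_2^2$, then the solution has lifespan at most $\frac12\log2$.
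\end{enumerate}
\end{pro}

\begin{proof}
In (i), Jensen's inequality gives $\frac d{dt}\ol U\ge f(\ol U)$, so $\ol U\ge V$.

In (ii), $y$ stays positive by the maximum principle, and
\[
\frac d{dt}\int\frac1y=-2\int\frac{|\na y|^2}{y^3}-\int|\na\omega|^2\le\frac12\frac d{dt}\|\wt\omega\|_2^2 .
\]
Since $\|\wt\omega(t)\|_2^2\le e^{-2t}\|\wt\omega_0\|_2^2$, we get
\[
0<\int\frac1{y(t)}\le\int\frac1{y_0}-\frac{1-e^{-2t}}2\|\wt\omega_0\|_2^2 .
\]
The right side is nonpositive at $t=\frac12\log2$.
\end{proof}

In case (i), hypothesis (H2) holds for every $T<T_*$. So for the flow of Theorem \ref{thm:main}, the lifespan tends to $T_*$ as $\ell\to\infty$, which is the best that any flow can achieve.

\begin{thebibliography}{99}\small
\bibitem{AKT} A. Agresti, M. Kniely and B. Q. Tang, Global classical solutions by transport noise for reaction-diffusion systems with entropy dissipation, arXiv:2608.13332.
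\bibitem{Allaire} G. Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.
\bibitem{Amann93} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. 133 (1993), 9--126.
\bibitem{Amann95} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol. I}, Birkh\"auser, 1995.
\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trudy Moskov. Mat. Ob\v s\v c.} 23 (1970), 3--36.
\bibitem{AV} S. Armstrong and V. Vicol, Anomalous diffusion by fractal homogenization, arXiv:2305.05048.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.
\bibitem{BH} J. Bedrossian and S. He, Suppression of blow-up in Patlak--Keller--Segel via shear flows, \emph{SIAM J. Math. Anal.} 49 (2017), 4722--4766.
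\bibitem{CCWZ} X. Chen, S. Cui, W. Wang and Y. Zhang, Blow-up suppression for the 2D parabolic-parabolic Patlak--Keller--Segel--Navier--Stokes system, arXiv:2610.41507.
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008), 643--674.
\bibitem{DSW} S. Deng, B. Shi and W. Wang, Suppression of blow-up in 3-D Keller--Segel model via Couette flow in whole space, arXiv:2311.18590.
\bibitem{DK} H. Dong and D. Kim, $L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients, \emph{Calc. Var. Partial Differential Equations} 40 (2011), 357--389.
\bibitem{FH} A. Fathi and M. Herman, Existence de diff\'eomorphismes minimaux, \emph{Ast\'erisque} 49 (1977), 37--59.
\bibitem{FGL} F. Flandoli, L. Galeati and D. Luo, Delayed blow-up by transport noise, \emph{Comm. Partial Differential Equations} 46 (2021), 1757--1788.
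\bibitem{FL} F. Flandoli and D. Luo, High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations, \emph{Probab. Theory Related Fields} 180 (2021), 309--363.
\bibitem{He18} S. He, Suppression of blow-up in parabolic-parabolic Patlak--Keller--Segel via strictly monotone shear flows, \emph{Nonlinearity} 31 (2018), 3651--3688.
\bibitem{HeI} S. He, Time-dependent flows and their applications in parabolic-parabolic Patlak--Keller--Segel systems. Part I: Alternating flows, \emph{J. Funct. Anal.} 288 (2025), 110786.
\bibitem{HeII} S. He, Time-dependent shear flows and their applications in parabolic-parabolic Patlak--Keller--Segel systems, \emph{Nonlinearity} 38 (2025), 035029.
\bibitem{Higham} N. J. Higham, \emph{Functions of Matrices: Theory and Computation}, SIAM, 2008.
\bibitem{HKY} Z. Hu, A. Kiselev and Y. Yao, Suppression of chemotactic singularity by buoyancy, arXiv:2305.01036.
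\bibitem{IXZ} G. Iyer, X. Xu and A. Zlato\v s, Convection-induced singularity suppression in the Keller--Segel and other non-linear PDEs, \emph{Trans. Amer. Math. Soc.} 374 (2021), 6039--6058.
\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.
\bibitem{MK} A. J. Majda and P. R. Kramer, Simplified models for turbulent diffusion: theory, numerical modelling, and physical phenomena, \emph{Phys. Rep.} 314 (1999), 237--574.
\bibitem{Mooney} C. Mooney, Finite time blowup for parabolic systems in two dimensions, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1039--1055.
\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, Spatial segregation of interacting species, \emph{J. Theoret. Biol.} 79 (1979), 83--99.
\bibitem{SJ} J. Star\'a and O. John, Some (new) counterexamples of parabolic systems, \emph{Comment. Math. Univ. Carolin.} 36 (1995), 503--510.
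\bibitem{Taylor} G. I. Taylor, Dispersion of soluble matter in solvent flowing slowly through a tube, \emph{Proc. Roy. Soc. London Ser. A} 219 (1953), 186--203.
\bibitem{Winkler} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.
\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi, Suppression of blow-up in Patlak--Keller--Segel--Navier--Stokes system via the Couette flow, \emph{J. Funct. Anal.} 280 (2021), 108967.
\end{thebibliography}
\end{document}
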